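\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Storage of unknown states for unlimited time in an imperfect ring cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We propose a method that removes the limit on storage time set by an
imperfect mirror of an otherwise ideal ring cavity. It uses finite-energy
pulses sent through the mirror, homodyne detection of alternating
quadratures of the escaping field, and one displacement after the release.
With suitable grid pulses of mean photon number at most $n$, an arbitrary
unencoded state is returned with added noise $O(1/n)$, however many round
trips it has made. In the existing scheme this noise grows exponentially
with time. We also find the exact optimal fidelity of storing an unknown
coherent state with Gaussian pulses, measurements and corrections. It always
decays to the classical value $1/2$, and in a good cavity it is almost
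attained by squeezed pulses of alternating orientation.
\end{abstract}
\maketitle

\section{Introduction}

Optical quantum information processing needs memories that hold a state of
light until it is required. One of the simplest is a ring cavity or a fiber
loop \cite{loop}, whose storage time is set by the loss per round trip. If
the loss occurs at a mirror, both the field entering through the mirror and
the field escaping from it are accessible. The decoherence can then be
reduced by quantum erasing \cite{erasing}, a form of environment-assisted
correction \cite{GW}.

For continuous variables (CVs) this approach was introduced by Marek and
Filip \cite{MF}. They illuminate a mirror of amplitude reflectivity $R$ by
pulses with squeezed variance $\sigma^2$, detect the conjugate quadrature of
the escaping light, and finally displace and squeeze the released state.
After $N$ round trips an unknown coherent state is recovered with fidelity
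\begin{equation}\label{FA}
F_A=\left[1+(R^{-2N}-1)\sigma^2\right]^{-1/2},
\end{equation}
so the storage time grows only logarithmically with $1/\sigma^2$. The same
step underlies measurement-induced squeezing \cite{FMA} and adaptive
transduction \cite{ZZJ}, and heterodyne detection of the environment was
tested in Ref.~\cite{Sabuncu}. Recently Machinaga {\em et al.}
\cite{Machinaga} demonstrated the scheme for up to five round trips. They
suggested, as a qualitative remark, that alternating the squeezing direction
could help for unknown states.

Another line of work uses the grid states of Gottesman, Kitaev and Preskill
(GKP) \cite{GKP}. Glancy and Knill \cite{GK} showed that a GKP qubit
survives repeated correction by beam splitters, squeezers and homodyne
detectors if all shift errors are smaller than one sixth of the grid
spacing. An ideal, infinite-energy grid state in the loss port transmits a
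matching GKP code perfectly \cite{WJ}. Loop memories with active GKP
correction work even for unmonitored loss, with a finite lifetime at finite
squeezing \cite{Chatterjee}, and an oscillator can be protected by encoding
it into several modes \cite{NGJ}. All these methods require an encoded
signal.

In this paper we keep the setting of Ref.~\cite{MF}. The signal is not
encoded, no operation acts inside the cavity, and only classical data are
kept outside it from one round to the next. In Sec.~II we show that grid
pulses of finite energy stop the accumulation of noise completely. Any
fidelity below unity can then be kept for an arbitrarily long time at a
fixed energy per pulse. In Sec.~III we determine the best Gaussian strategy
for every $R$, $N$ and pulse energy. It improves the dependence of the
storage time on $1/\sigma^2$ from logarithmic to linear, but its storage
time is always finite.

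\section{Protection of arbitrary CV state}

We consider an empty ring cavity with one imperfect mirror of amplitude
reflectivity $0<R<1$ and transmissivity $T=\sqrt{1-R^2}$. As in
Ref.~\cite{MF}, all other elements are ideal. In each round an independently
prepared meter pulse is sent onto the mirror. The quadrature $P$ of the
escaping field is detected in odd rounds and $X$ in even rounds. After an
even number $N$ of rounds the signal is released and displaced according to
the record. Each pulse kicks one quadrature of the signal and reads the
other one. The readings can therefore be used to find the kicks and cancel
them.

We work in the Heisenberg picture with $[X,P]=i$. The $k$-th reflection
gives
\begin{equation}\label{mirror}
X_k=RX_{k-1}+TX_{Mk},\quad X'_{Mk}=TX_{k-1}-RX_{Mk},
\end{equation}
and the same relations hold for $P$. The detected current is $i_k=P'_{Mk}$
for odd $k$ and $i_k=X'_{Mk}$ for even $k$. From the record we form
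\begin{equation}
A_k=\frac{T}{R}\sum_{j\le k,\ j\ {\rm even}}i_j,\qquad
B_k=T\sum_{j\le k,\ j\ {\rm odd}}i_j .
\end{equation}
For odd $k$ we define the corrected quadratures $x_k,p_k$, the reading
$y_k$, the kick $u_k$ and the reading error $v_k$ by
\begin{gather}
x_k=\frac{X_k}{R}+A_k,\quad p_k=RP_k+B_k,\nonumber\\
y_k=\frac{i_k}{T}+B_{k-1},\quad
u_k=\frac{T}{R}X_{Mk},\quad v_k=-\frac{R}{T}P_{Mk},\label{odd}
\end{gather}
and for even $k$ by
\begin{gather}
x_k=X_k+A_k,\quad p_k=P_k+B_k,\nonumber\\
y_k=\frac{i_k}{RT}+A_{k-1},\quad
u_k=TP_{Mk},\quad v_k=-\frac{X_{Mk}}{T}.\label{even}
\end{gather}
In both cases $u_k$ and $v_k$ are conjugate, $[u_k,v_k]=\mp i$. Substituting
Eq.~(\ref{mirror}) we obtain
\begin{align}
x_k&=x_{k-1}+u_k,& p_k&=p_{k-1},& y_k&=p_k+v_k,\nonumber\\
p_k&=p_{k-1}+u_k,& x_k&=x_{k-1},& y_k&=x_k+v_k,\label{qnd}
\end{align}
where the first line holds for odd $k$ and the second for even $k$. The
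damping has disappeared. The monitored cavity is exactly a sequence of
nondemolition measurements of $p$ and $x$, starting from $x_0=X_{in}$,
$p_0=P_{in}$.

Let $U_x$ and $U_p$ be the sums of the odd and of the even kicks. We
estimate $U_x$ by a function $f_x$ of the differences of even readings, and
$U_p$ by a function $f_p$ of the differences of odd readings. A final
displacement by $(A_N-f_x,B_N-f_p)$ gives
\begin{align}
X_{out}&=X_{in}+\xi_x,& \xi_x&=U_x-f_x,\nonumber\\
P_{out}&=P_{in}+\xi_p,& \xi_p&=U_p-f_p .\label{out}
\end{align}
The operators $U_x$, $U_p$ and
\begin{equation}\label{diff}
y_{k+2}-y_k=u_{k+1}+v_{k+2}-v_k
\end{equation}
contain only meter quadratures, and they all commute. Indeed, the readings
commute with each other and with $x_N$ and $p_N$, while $U_x$ and $U_p$
belong to different pulses. Hence Eq.~(\ref{out}) is a classical random
displacement whose distribution does not depend on the stored state.
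Moreover, $\xi_x$ involves only the quadratures $X_{Mk}$, and $\xi_p$ only
the $P_{Mk}$. Each of the noises $V_x=\langle\xi_x^2\rangle$ and
$V_p=\langle\xi_p^2\rangle$ can thus be calculated with independent
classical random variables, one for each pulse.

To specify the pulses we fix a positive integer $d$ and put
\begin{equation}
\epsilon=\sqrt{2\pi/d},\quad L=d\epsilon=2\pi/\epsilon,\quad
\delta=\epsilon/6 .
\end{equation}
Let $\chi_a(s)=a^{-1/2}\cos(\pi s/2a)$ for $|s|\le a$, and $\chi_a(s)=0$
elsewhere. This function is normalized and
$\int\chi_a'^2\,ds=\pi^2/4a^2$. We take any even $N\ge6$. In the rounds
$1,2,N-1,N$ we inject {\em reference pulses} with the wave function
$\chi_{L/4}(v)$, for which
\begin{equation}\label{ref}
|v|\le L/4,\qquad \langle u^2\rangle=\epsilon^2 .
\end{equation}
In all other rounds we inject {\em grid pulses} with the wave function
\begin{gather}
\phi(u)=\sum_{l=-\infty}^{\infty}c_l\,\chi_\delta(u-lL),\nonumber\\
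c_l=\epsilon^{-1/2}\int\chi_\delta(s)\cos(lLs)\,ds .\label{grid}
\end{gather}
The $c_l$ are the Fourier coefficients of $\chi_\delta$ on
$|s|\le\epsilon/2$. Therefore $\sum_lc_l^2=1$,
$\sum_lc_l^2l^2L^2=\pi^2/4\delta^2$, and the Fourier transform of $\phi$ is
\begin{equation}
\tilde\phi(v)=\sqrt{\epsilon}\,\tilde\chi_\delta(v)
\sum_{j=-\infty}^{\infty}\chi_\delta(v-j\epsilon).
\end{equation}
Both wave functions vanish between their peaks. With certainty, the values
of $u$ and of $v$ have the form
\begin{equation}\label{support}
u=lL+\bar u,\quad v=j\epsilon+\bar v,\qquad |\bar u|,|\bar v|<\delta,
\end{equation}
with integer $l$ and $j$. These are GKP states with bounded shifts
\cite{GK,Matsuura}, and $\delta=\epsilon/6$ is the condition of
Ref.~\cite{GK}. All the distributions are symmetric about zero.

The pulses have finite energy. For a grid pulse,
$\langle v^2\rangle=\int\phi'^2du=\pi^2/4\delta^2=9\pi d/2$ and
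$\langle u^2\rangle\le9\pi d/2+\delta^2$. Both moments are below $15d$, and
the same is true for a reference pulse. By Eqs.~(\ref{odd}) and
(\ref{even}), the mean photon number of every pulse is below
\begin{equation}\label{energy}
\frac{15d}{2}\max\left\{\frac{R^2}{T^2}+\frac{T^2}{R^2},\,
\frac{1}{T^2}+T^2\right\}\le\frac{15d}{2R^2T^2}.
\end{equation}

Next we construct the estimate $f_x$. Let $[s]_a$ denote $s$ reduced modulo
$a$ to the interval $[-a/2,a/2)$. If all three pulses in Eq.~(\ref{diff})
are grid pulses, the difference is a multiple of $\epsilon$ plus
$\bar u_{k+1}+\bar v_{k+2}-\bar v_k$. This remainder is smaller than
$3\delta=\epsilon/2$ in modulus, so it is recovered without any error. As in
phase unwrapping \cite{Itoh}, we add the remainders,
\begin{align}
S&=\sum_{k=4,6,\ldots,N-4}[y_{k+2}-y_k]_\epsilon\nonumber\\
&=\sum_{k=5,7,\ldots,N-3}\bar u_k+\bar v_{N-2}-\bar v_4 .\label{S}
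\end{align}
All intermediate reading errors cancel, so $S$ follows the small parts of
the kicks with an accuracy independent of $N$.

The large parts of the kicks add up to $KL$ with an unknown integer $K$.
Such a shift is harmless for a GKP code, but it would destroy an unencoded
state. It is found from the reference pulses. Since
$y_N-y_2=U_x-u_1+z$ with $z=v_N-v_2$, we have
\begin{gather}
y_N-y_2-S=KL+w+z,\nonumber\\
w=u_{N-1}+\bar u_3+\bar v_4-\bar v_{N-2}.\label{w}
\end{gather}
We round the left-hand side to the nearest multiple of $L$ and add $S$,
which means
\begin{equation}\label{fx}
f_x=y_N-y_2-[y_N-y_2-S]_L .
\end{equation}
The noise left in the output is then
\begin{equation}\label{xi}
\xi_x=u_1+\eta,\qquad \eta=[w+z]_L-z .
\end{equation}
It contains only the first four and the last three pulses. All the others
have dropped out exactly.

To bound this noise we use the independence of $u_1$, $w$ and $z$, and we
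first average $\eta^2$ over $z$ at fixed $w$. By symmetry we may take
$w\ge0$. Suppose that $\omega=w/L\le1/2$. Then $\eta=w$ unless $w+z\ge L/2$,
in which case $\eta=w-L$. This event requires $s_1+s_2\le w$, where
$s_1=L/4-v_N$ and $s_2=L/4+v_2$ are nonnegative. Each has the probability
density $(4/L)\sin^2(2\pi s/L)\le16\pi^2s^2/L^3$. The probability of the
event is thus at most $(16\pi^2)^2\omega^6/180\le139\,\omega^6$, and
\begin{equation}
\langle\eta^2\rangle_z\le w^2\left[1+139\,\omega^4(1-2\omega)\right]
\le\tfrac74w^2,
\end{equation}
because $\omega^4(1-2\omega)\le16/3125$. If $\omega>1/2$, we use
$|\eta|\le L/2+|z|$ together with
\begin{equation}
\langle z^2\rangle=\frac{L^2}{8}\left(\frac13-\frac{2}{\pi^2}\right)
<(0.13L)^2 .
\end{equation}
This gives $\langle\eta^2\rangle_z<(0.63L)^2<\frac74w^2$ again. Finally,
$\langle w^2\rangle\le\epsilon^2+3\delta^2=\frac{13}{12}\epsilon^2$, so
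$V_x\le(1+\frac74\cdot\frac{13}{12})\epsilon^2<3\epsilon^2$.

For the other quadrature we form $S$ with $k=3,5,\ldots,N-5$ and replace
$y_N-y_2$ by $y_{N-1}-y_1$ in Eq.~(\ref{fx}). Then $\xi_p=u_N+\eta$, with
$w=u_2+\bar u_{N-2}+\bar v_3-\bar v_{N-3}$ and $z=v_{N-1}-v_1$. It has the
same distribution as $\xi_x$. Both noises have zero mean, so the protection
is universal in the sense of Ref.~\cite{MF}: it preserves the mean values of
both quadratures.

This is our main result. If each pulse may carry $n\ge15/(2R^2T^2)$ photons
on average, then {\em for every even} $N\ge6$
\begin{equation}\label{main}
V_x=V_p<\frac{6\pi}{d},\qquad
d=\left\lfloor\frac{2R^2T^2n}{15}\right\rfloor .
\end{equation}
By Jensen's inequality, a coherent state of any amplitude is stored with
fidelity
\begin{equation}\label{FD}
F_D=\left\langle e^{-(\xi_x^2+\xi_p^2)/2}\right\rangle>e^{-6\pi/d}.
\end{equation}
For a general pure input we apply
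$|\langle e^{iO}\rangle|^2\ge1-{\rm Var}\,O$ to $O=\xi_pX-\xi_xP$ at fixed
$\xi_x,\xi_p$. Averaging over the displacement gives
\begin{equation}
F\ge1-\frac{12\pi}{d}\left(\sigma_{Xin}^2+\sigma_{Pin}^2\right),
\end{equation}
where $\sigma_{Xin}^2$ and $\sigma_{Pin}^2$ are the input variances. This
covers non-Gaussian states and squeezed states of unknown orientation.

The moment of release has to be chosen only two rounds in advance. No energy
builds up in the cavity, since by Eq.~(\ref{mirror}) its mean photon number
never exceeds the larger of $n$ and the initial value. At fixed $R$, the
order $1/n$ is the best possible for a protocol that starts with a homodyne
detection and adds noise depending on the meters alone. Indeed,
$[X_{out},y_1]=0$ implies $[\xi_x,v_1]=-i$, and hence
$V_x\ge1/(4\langle v_1^2\rangle)\ge T^2/[4R^2(2n+1)]$.

\section{Protection by Gaussian pulses}

Grid pulses are difficult to prepare, so it is important to know how much
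can be achieved without them. We begin with the pure squeezed pulses of
Ref.~\cite{MF}. They now have variance $\sigma^2$ in $X$ for odd rounds and
in $P$ for even rounds, and variance $1/(4\sigma^2)$ in the conjugate
quadrature. In Eq.~(\ref{out}) we use the linear estimate
$f_x=\sum_{j=1}^{N/2-1}(1-g_j)(y_{2j+2}-y_{2j})$. With $g_0=g_{N/2}=1$,
Eq.~(\ref{diff}) gives
\begin{equation}
V_x=\langle u^2\rangle\sum_{j=0}^{N/2-1}g_j^2
+\langle v^2\rangle\sum_{j=1}^{N/2}(g_j-g_{j-1})^2,
\end{equation}
where $\langle u^2\rangle=\sigma^2T^2/R^2$ and
$\langle v^2\rangle=1/(4\sigma^2T^2)$. At the minimum
$\langle u^2\rangle g_j=\langle v^2\rangle(g_{j+1}-2g_j+g_{j-1})$, which is
solved by
\begin{equation}
g_j=\frac{\cosh[(N/2-2j)\theta]}{\cosh(N\theta/2)},\qquad
\sinh\theta=\frac{\sigma^2T^2}{R}.
\end{equation}
Summation by parts gives
$V_x=\langle u^2\rangle+2\langle v^2\rangle(1-g_1)=V/R$, with
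\begin{equation}
V=\cosh\theta\,\tanh(N\theta/2).
\end{equation}
For the other quadrature both moments are multiplied by $R^2$, so $V_p=RV$.
A coherent state with added Gaussian noise of covariance matrix $\Gamma$ has
fidelity $\det(1+\Gamma)^{-1/2}$. The two noises are uncorrelated, and we
obtain
\begin{equation}\label{FB}
F_B=\left[(1+V/R)(1+RV)\right]^{-1/2}
\simeq\frac{1+e^{-N\sigma^2T^2}}{2},
\end{equation}
where the last form holds for $T\ll1$. No final squeezing is needed.

A slightly higher fidelity is obtained with entangled pulses, in an
arrangement related to partial teleportation \cite{partial}. We write
$a=(X+iP)/\sqrt2$ and denote the meter mode, the escaping mode and an idler
mode by $M$, $D$ and $I$. The meter is one half of a two-mode squeezed
vacuum with $n>0$ photons per mode. This state is annihilated by
$\zeta=a_M-ta_I^\dagger$ and $\zeta'=a_I-ta_M^\dagger$, where
$t=\sqrt{n/(n+1)}$. A Bell measurement in the same round yields
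$m=a_D-a_I^\dagger$. Equation~(\ref{mirror}) gives
\begin{align}
T\zeta&=(1+Rt)a_k-(R+t)a_{k-1}+tTm,\nonumber\\
T\zeta'^\dagger&=(1+Rt)a_{k-1}-(R+t)a_k-Tm .
\end{align}
We iterate these relations and put $b=\lambda^N$, with
\begin{equation}\label{lambda}
\lambda=\frac{R+t}{1+Rt}.
\end{equation}
Up to measured quantities, $a_N$ equals both $ba_{in}+Z$ and
$b^{-1}a_{in}+Z'^\dagger$. Here $Z$ and $Z'$ annihilate the state of all the
pulses, and $[Z,Z^\dagger]=1-b^2$. We combine the two expressions with
weights $1/(1+b)$ and $b/(1+b)$ and remove the measured part by a
displacement. The result is $a_{out}=a_{in}+\xi$ with
$\xi=(Z+bZ'^\dagger)/(1+b)$. Then
$\frac12{\rm Tr}\,\Gamma=\langle\xi\xi^\dagger\rangle=(1-b)/(1+b)$. Since
$\sqrt{\det(1+\Gamma)}\le1+\frac12{\rm Tr}\,\Gamma$, the fidelity is at
least
\begin{equation}\label{FC}
F_C=\frac12\left[1+\left(\frac{R+t}{1+Rt}\right)^N\right].
\end{equation}
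For $n\to0$ this reduces to the known fidelity of heterodyne detection with
feed-forward \cite{Andersen}.

We now show that no Gaussian strategy exceeds Eq.~(\ref{FC}). By a Gaussian
strategy we mean the following. In each round the meter and any finite
number of idlers are prepared in a fresh Gaussian state with
$\langle a_M^\dagger a_M\rangle\le n$. After the reflection, $D$ and the
idlers undergo a Gaussian measurement. The states and measurements are fixed
in advance and may differ between rounds. The released signal undergoes a
Gaussian channel and a displacement linear in the record. Linear feedback
displacements of the pulses are also covered, because they only cause known
shifts. We may assume universality, since a gain different from unity gives
vanishing fidelity at large amplitudes and a constant offset only lowers it.

By adding idlers and ignoring some outcomes, we can make the states pure and
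let each measurement determine a complete set of commuting quadratures
\cite{review}. We also remove the mean values of the pulses. The covariance
matrix of $M$ has trace $\cosh2r\le2n+1$ for some $r\ge0$, so $\tanh r\le t$.
By the uncertainty relation its eigenvalues lie between $e^{-2r}/2$ and
$e^{2r}/2$. It can therefore be produced by mixing two orthogonally squeezed
vacua with parameter $r$ on a beam splitter. Any other Gaussian purification
differs from this one, padded with vacua, by a Gaussian unitary on the
idlers \cite{BR}, which we absorb into the measurement. The operators
$\zeta=\sum_i(\beta_ia_i+\alpha_ia_i^\dagger)$ that annihilate the state of
the meter and idlers then satisfy
\begin{equation}\label{null}
|\alpha_M|^2+|\alpha_I|^2\le t^2\left(|\beta_M|^2+|\beta_I|^2\right),
\end{equation}
where $\alpha_I$ and $\beta_I$ are the vectors of idler coefficients. This
holds for a product of squeezed vacua, and passive optics preserves both
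sides. The operators $\zeta$ form a complex space whose dimension equals the
number of measured quadratures.

We follow an annihilation operator through the rounds, starting from
$C_0=a_{in}$. Given a combination $C_{k-1}$ of $a_{k-1}$ and
$a_{k-1}^\dagger$, we look for a number $\kappa_k$ and an operator $\zeta_k$
such that $\kappa_kC_{k-1}+\zeta_k$ commutes with all quadratures measured
in round $k$. There is one more unknown than there are equations, so a
solution with $(\kappa_k,\zeta_k)\ne0$ exists. Because the measured set is
complete,
\begin{equation}\label{step}
\kappa_kC_{k-1}+\zeta_k=C_k+m_k,
\end{equation}
where $C_k$ is a combination of $a_k$ and $a_k^\dagger$, and $m_k$ is a
complex linear combination of the outcomes. As $[m_k,m_k^\dagger]=0$,
induction and Eq.~(\ref{null}) give
\begin{equation}
[C_k,C_k^\dagger]=|\kappa_k|^2[C_{k-1},C_{k-1}^\dagger]
+[\zeta_k,\zeta_k^\dagger]>0 .
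\end{equation}

Let $(\beta,\alpha)$ be the coefficients of the annihilation and creation
operators in $\kappa_kC_{k-1}$, let $(\beta',\alpha')$ be those in $C_k$,
and let $(\beta_D,\alpha_D)$ be those of the mode $D$ in $m_k$. The idler
coefficients are equal on both sides of Eq.~(\ref{step}). The mirror gives
\begin{gather}
T\beta_M=\beta'-R\beta,\qquad T\beta_D=\beta-R\beta',\nonumber\\
|\beta'|^2-|\beta|^2=|\beta_M|^2-|\beta_D|^2,\label{coef}
\end{gather}
and likewise for $\alpha$. The condition $[m_k,m_k^\dagger]=0$ reads
$|\alpha_D|^2+|\alpha_I|^2=|\beta_D|^2+|\beta_I|^2$. Subtracting
Eq.~(\ref{null}) from it, we eliminate the idlers,
\begin{equation}
|\alpha_D|^2-|\alpha_M|^2\ge|\beta_D|^2-t^2|\beta_M|^2 .
\end{equation}
For $J=|\beta|^2-|\alpha|^2/t$ and $J'=|\beta'|^2-|\alpha'|^2/t$ it follows
that
\begin{align}
J'-J&\ge(1-t)\left(|\beta_M|^2+|\beta_D|^2/t\right)\nonumber\\
&\ge\frac{1-t}{1+t}\left(|\beta_M|+|\beta_D|\right)^2\nonumber\\
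&\ge\frac{1-t}{1+t}\,\frac{1-R}{1+R}\left(|\beta|+|\beta'|\right)^2 .
\end{align}
The second line is the Cauchy--Schwarz inequality, and the third is the
triangle inequality applied to Eq.~(\ref{coef}). The last prefactor equals
$(1-\lambda)/(1+\lambda)$. If $J\ge0$, then $J'\ge0$, and from
$|\beta|\ge\sqrt J$, $|\beta'|\ge\sqrt{J'}$ we get $J\le\lambda^2J'$.

The value of $J$ for $C_0$ is $1$, and its value for $C_N$ is at most
$[C_N,C_N^\dagger]$. Hence
$|\kappa_1\cdots\kappa_N|^2\le\lambda^{2N}[C_N,C_N^\dagger]$. Combining
Eqs.~(\ref{step}) for all rounds and normalizing, we arrive at
\begin{equation}\label{chain}
C+m=b\,a_{in}+\sqrt{1-b^2}\,e,\qquad 0\le b\le\lambda^N .
\end{equation}
Here $C$ is an annihilation operator of the released mode, $m$ is linear in
the record, and $e$ is an annihilation operator of a collective mode of the
pulses which is in the vacuum state.

It remains to include the final correction. Its general form is
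$a_{out}=\mu C+\nu C^\dagger+G+m'$, where $m'$ is linear in the record and
$G$ acts on fresh ancillas. We put
$\gamma=[G,G^\dagger]=1-|\mu|^2+|\nu|^2$. By universality,
$\xi=a_{out}-a_{in}$ contains no input operators, so $[\xi,\xi^\dagger]=0$.
Commuting $a_{out}$ with Eq.~(\ref{chain}) and with its adjoint, we find
\begin{gather}
\xi=\mu'e+\nu'e^\dagger+G+H,\nonumber\\
\mu'=\frac{\mu-b}{\sqrt{1-b^2}},\qquad \nu'=\frac{\nu}{\sqrt{1-b^2}},
\end{gather}
where $H$ acts on the remaining modes of the pulses. With
$\Delta=|\mu'|^2-|\nu'|^2$ we have $[H,H^\dagger]=-\Delta-\gamma$. The
inequality $2\,{\rm Re}\,\mu\le1+|\mu|^2$ gives
\begin{equation}\label{Delta}
\Delta\ge V_0-\frac{\gamma}{1+b}-b|\nu'|^2,\qquad V_0=\frac{1-b}{1+b}.
\end{equation}

The contributions of $e$, $G$ and $H$ to the noise are uncorrelated, so
$\Gamma=\Gamma_e+\Gamma_G+\Gamma_H$. The matrix $\Gamma_e$ has trace
$|\mu'|^2+|\nu'|^2$ and determinant $\Delta^2/4$. The uncertainty relation
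gives $\sqrt{\det\Gamma_G}\ge|\gamma|/2$ and
$\sqrt{\det\Gamma_H}\ge|\Delta+\gamma|/2$. By Minkowski's inequality,
$\sqrt{\det}$ is superadditive on positive $2\times2$ matrices, and so
\begin{equation}
F^{-1}\ge\sqrt{(1+\Delta/2)^2+2|\nu'|^2}+W,
\end{equation}
with $W=(|\gamma|+|\Delta+\gamma|)/2$. By Eq.~(\ref{Delta}), the quantity
$Y=\Delta/2+W$ obeys $Y\ge\Delta+\max(\gamma,0)\ge V_0-b|\nu'|^2$. Squaring
and using the convexity of $(1+Y)^2$, we obtain
\begin{align}
F^{-2}&\ge(1+Y)^2+2|\nu'|^2\nonumber\\
&\ge(1+V_0)^2+2|\nu'|^2\left[1-b(1+V_0)\right].
\end{align}
The last bracket equals $V_0>0$. Thus $F\le(1+b)/2\le F_C$, and
Eq.~(\ref{FC}) is the exact optimum of all Gaussian strategies. The bound
does not cover operations on the signal before or during the storage, or
pulses entangled across rounds. The protocol of Sec.~II uses none of these.

We can now compare four strategies: (A) the scheme of Ref.~\cite{MF},
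(B) alternating squeezed pulses, (C) the Gaussian optimum, and (D) grid
pulses. Equal energy per injected pulse means
$2\sigma^2=(1-t)/(1+t)$, that is, $\sigma^2\simeq1/(8n)$ for large $n$. For
$T\ll1$ we have $-\ln\lambda\simeq\sigma^2T^2$, so (B) almost coincides with
(C). The numbers of round trips for which a fidelity $F>1/2$ is kept are
\begin{align}
N_A&\simeq\frac{1}{T^2}\ln\left(1+\frac{F^{-2}-1}{\sigma^2}\right),\nonumber\\
N_B\simeq N_C&\simeq\frac{1}{\sigma^2T^2}\ln\frac{1}{2F-1}.
\end{align}
Table~\ref{tab} evaluates the fidelities for the parameters of
Ref.~\cite{MF}. With the same source and detector, the storage time at
$F=2/3$ increases from about $150$ to about $800$ round trips.

\begin{table}
\caption{\label{tab}Fidelity of an unknown coherent state from
Eqs.~(\ref{FA}), (\ref{FB}) and (\ref{FC}), for $R=0.99$ and
$\sigma^2=0.5\exp(-2)$, which corresponds to $n\simeq1.38$.}
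\begin{ruledtabular}
\begin{tabular}{lcccc}
Strategy & $N=100$ & $N=300$ & $N=1000$ & $N\to\infty$\\
\hline
(A) & 0.834 & 0.185 & $1.7\times10^{-4}$ & 0\\
(B), (C) & 0.936 & 0.832 & 0.628 & 0.500
\end{tabular}
\end{ruledtabular}
\end{table}

In strategy (D) the storage time is infinite as soon as $d\ge6\pi/\ln(1/F)$.
For $d\ge28$ the bound (\ref{FD}) exceeds $1/2$, which is both the classical
limit \cite{benchmark} and the long-time limit of Eq.~(\ref{FC}). Grid
pulses then outperform every Gaussian strategy of any fixed finite energy,
provided that the storage is long enough.

The resources for (D) are demanding. For $R=0.99$, our unoptimized constants
guarantee $F>0.9$ at $d=179$, or $n\simeq7\times10^4$. At this energy the
Gaussian optimum stays above $0.9$ for about $6\times10^6$ round trips. The
exact cancellation in Eq.~(\ref{S}) also relies on the ideal model. With
unmonitored loss, inefficient detection or pulses that violate
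Eq.~(\ref{support}), the bound (\ref{main}) no longer applies. Strategy (D)
therefore shows what is possible in principle, while (B) is the one suited
to present experiments.

\section{Conclusion}

Homodyne detection of alternating quadratures turns an imperfect cavity
mirror into a sequence of nondemolition measurements whose back action can
be read from their own record. With grid pulses and four reference pulses of
finite energy, a single final displacement returns an arbitrary state with
noise of order $1/n$, independently of the storage time. Gaussian strategies
cannot do this, because their optimal fidelity is $(1+\lambda^N)/2$ with
$\lambda<1$. In a good cavity this optimum is almost reached by squeezed
pulses of alternating orientation, whose storage time is linear rather than
logarithmic in the squeezing factor.

\begin{thebibliography}{99}

\bibitem{loop}
T.B. Pittman and J.D. Franson, Phys. Rev. A {\bf 66}, 062302 (2002).

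\bibitem{erasing}
R. Filip, Phys. Rev. A {\bf 67}, 042111 (2003).

\bibitem{GW}
M. Gregoratti and R.F. Werner, J. Mod. Opt. {\bf 50}, 915 (2003).

\bibitem{MF}
P. Marek and R. Filip, Phys. Rev. A {\bf 70}, 022305 (2004);
quant-ph/0401080.

\bibitem{FMA}
R. Filip, P. Marek, and U.L. Andersen, Phys. Rev. A {\bf 71}, 042308 (2005).

\bibitem{ZZJ}
M. Zhang, C.-L. Zou, and L. Jiang, Phys. Rev. Lett. {\bf 120}, 020502 (2018).

\bibitem{Sabuncu}
M. Sabuncu, R. Filip, G. Leuchs, and U.L. Andersen, Phys. Rev. A {\bf 81},
012325 (2010).

\bibitem{Machinaga}
A. Machinaga {\em et al.}, arXiv:2604.06679 (2026).

\bibitem{GKP}
D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64}, 012310
(2001).

\bibitem{GK}
S. Glancy and E. Knill, Phys. Rev. A {\bf 73}, 012325 (2006).

\bibitem{WJ}
Z. Wang and L. Jiang, arXiv:2401.16781 (2024).

\bibitem{Chatterjee}
K. Chatterjee {\em et al.}, arXiv:2603.21721 (2026).

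\bibitem{NGJ}
K. Noh, S.M. Girvin, and L. Jiang, Phys. Rev. Lett. {\bf 125}, 080503 (2020).

\bibitem{Matsuura}
T. Matsuura, N.C. Menicucci, and H. Yamasaki, arXiv:2410.12365 (2024).

\bibitem{Itoh}
K. Itoh, Appl. Opt. {\bf 21}, 2470 (1982).

\bibitem{partial}
R. Filip, Phys. Rev. A {\bf 69}, 052301 (2004).

\bibitem{Andersen}
U.L. Andersen, M. Sabuncu, R. Filip, and G. Leuchs, Phys. Rev. Lett.
{\bf 96}, 020409 (2006).

\bibitem{review}
C. Weedbrook {\em et al.}, Rev. Mod. Phys. {\bf 84}, 621 (2012).

\bibitem{BR}
A. Botero and B. Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).

\bibitem{benchmark}
K. Hammerer, M.M. Wolf, E.S. Polzik, and J.I. Cirac, Phys. Rev. Lett.
{\bf 94}, 150503 (2005).

\end{thebibliography}
\end{document}
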